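\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\A}{\mathrm{A}}\newcommand{\Sy}{\mathrm{S}}\newcommand{\M}{\mathrm{M}}
\newcommand{\G}{\mathrm{G}}\newcommand{\J}{\mathrm{J}}\newcommand{\N}{\mathrm{N}}
\newcommand{\Pa}{\mathrm{P}}\newcommand{\GO}{\mathrm{O}}\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GU}{\mathrm{GU}}\newcommand{\SU}{\mathrm{SU}}\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\PSp}{\mathrm{PSp}}\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\GaL}{\mathrm{\Gamma L}}\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Cen}{\mathbf{C}}\newcommand{\Nor}{\mathbf{N}}\newcommand{\bfO}{\mathbf{O}}
\newcommand{\bbF}{\mathbb{F}}\newcommand{\calO}{\mathcal{O}}\newcommand{\calA}{\mathcal{A}}
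\newcommand{\ov}{\overline}\newcommand{\oo}{^{(\infty)}}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[Exact factorizations]{Exact Factorizations of Almost Simple Groups via Semiregular Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the classification, due to Li, Wang and Xia, of the exact factorizations of almost simple groups with two nonsolvable factors. One bound on the orbits of semiregular linear groups replaces the classifications of transitive subgroups, maximal factors and solvable factors used before, and the classical groups are reduced to ten socles without a computer. The proof also corrects the classification: an exact factorization of $\Sp_6(8).3$ has to be added.
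\end{abstract}

\maketitle

\section{Introduction}

Let $H$ and $K$ be subgroups of a finite group $G$. If every element of $G$ has the form $hk$ with $h\in H$ and $k\in K$, then $G=HK$ is a \emph{factorization}. It is \emph{exact} if this form is unique, that is, if $H\cap K=1$. We consider \emph{almost simple} groups $G$, those whose socle is nonabelian simple.

\begin{problem}\label{Prb}
Which almost simple groups have exact factorizations, and with which factors?
\end{problem}

Wiegold and Williamson~\cite{WW} answered this for $\A_n$ and $\Sy_n$. For exceptional groups of Lie type and for sporadic groups, the answer follows from Hering, Liebeck and Saxl~\cite{HLS} and Giudici~\cite{Giudici}. Liebeck, Praeger and Saxl~\cite{LPS2010} treated the case of a maximal factor, and Li and Xia~\cite{LX} and Burness and Li~\cite{BL} the case of a solvable factor. The remaining case is the main theorem of Li, Wang and Xia~\cite[Theorem~1.2]{LWX}. We prove it in the following corrected form.

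\begin{theorem}\label{ThmExact}
Up to the order of the factors, the exact factorizations $G=HK$ with $G$ almost simple and both $H$ and $K$ nonsolvable are precisely those of Table~$\ref{TabMain}$.
\end{theorem}

\begin{table}[htbp]
\caption{The exact factorizations with two nonsolvable factors}\label{TabMain}
\small
\begin{tabular}{|l|l|l|l|}
\hline
Row & $G$ & $H$ & $K$\\
\hline
1 & $\A_n.\calO$ & $[n].\calO_1$ & $\A_{n-1}.\calO_2$\\
2 & $\A_{q+1}.\calO$ & $\PSL_2(q).((2,q-1)\times\calO_1)$ & $\A_{q-2}.\calO_2$\\
3 & $\A_{q+1}.\calO$ & $\PSL_2(q)$, $q\equiv3\pmod 4$ & $\A_{q-2}.(2\times\calO)$\\
4 & $\A_9.\calO$ & $\PSL_2(8)$ & $(\A_5\times3).(2\times\calO)$\\
5 & $\A_9.\calO$ & $\PGaL_2(8)$ & $\Sy_5\times\calO$\\
6 & $\A_{11}.\calO$ & $\M_{11}$ & $\A_7.\calO$\\
7 & $\A_{12}.\calO$ & $\M_{12}$ & $\A_7.\calO$\\
8 & $\A_{33}.\calO$ & $\PGaL_2(32)$ & $(\A_{29}\times3).(2\times\calO)$\\
9 & $\A_{121}.\calO$ & $11^2{:}\SL_2(5)$ & $\A_{119}.\calO$\\
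10 & $\A_{841}.\calO$ & $29^2{:}(\SL_2(5)\times7)$ & $\A_{839}.\calO$\\
11 & $\A_{3481}.\calO$ & $59^2{:}(\SL_2(5)\times29)$ & $\A_{3479}.\calO$\\
\hline
12 & $\SL_4(4).(2\times\calO)$ & $(\SL_2(16).4)\times\calO_1$ & $\SL_3(4).(2\times\calO_2)$\\
13 & $\SU_4(4).4$ & $\SL_2(16).4$ & $\SU_3(4).4$\\
14 & $\Sp_4(4).2$ & $\Sy_5$ & $\SL_2(16).4$\\
15 & $\Sp_6(2)$ & $\Sy_5\times\calO$ & $\SU_3(3).(2/\calO)$\\
16 & $\Sp_6(2)$ & $2^4{:}\A_5$ & $\SL_2(8).3$\\
17 & $\Sp_6(4).2$ & $\SL_2(16).4$ & $\G_2(4).2$\\
18 & $\Sp_8(2)$ & $\Sy_5$ & $\GO_8^-(2)$\\
19 & $\Omega_8^+(2).\calO$ & $2^4{:}\A_5.\calO_1$ & $\A_9.\calO_2$\\
20 & $\Omega_8^+(2).\calO$ & $\Sy_5\times\calO_1$ & $\Sp_6(2)\times\calO_2$\\
21 & $\Omega_8^+(4).(2\times\calO)$ & $(\SL_2(16).4)\times\calO_1$ & $(\Sp_6(4).2)\times\calO_2$\\
\hline
22 & $\M_{24}$ & $2^4{:}\A_7$ & $\PSL_2(23)$\\
23 & $\M_{24}$ & $\mathrm{P\Sigma L}_3(4)$ & $\PSL_2(23)$\\
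\hline
24 & $\Sp_6(8).3$ & $\SL_2(512).9$ & $2^{12}{:}(7\times\SL_2(64)).3$\\
\hline
\end{tabular}

\smallskip
Here $|\calO_1||\calO_2|=|\calO|\le2$ and $q\ge7$. The group $[n]$ is nonsolvable and regular of degree $n$, and $\PSL_2(q).(2,q-1)$ is sharply $3$-transitive; each is the even part of $H$ when $\calO_1\ne1$. In rows 9--11, $H$ is sharply $2$-transitive. Rows 1--23 are numbered, and their subgroups embedded, as in~\cite{LWX}.
\end{table}

\begin{remark}
Row~24 is missing from~\cite{LWX}, so the theorem is false as stated there. The omission occurs where the point stabilizer of $\PSp_6(q)$ is excluded by a divisibility argument that overlooks a factor~$3$. We construct this factorization in Example~\ref{ExaNew}.
\end{remark}

The substance of Theorem~\ref{ThmExact} lies in the classical groups.

\begin{theorem}\label{ThmClassical}
Let $G=HK$ be an exact factorization of an almost simple classical group with socle $L$, where $H$ and $K$ are nonsolvable. Then either $L$ is one of
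\begin{equation}\label{EqnNine}
\SL_4(2),\ \SL_4(4),\ \SU_4(4),\ \Sp_4(4),\ \Sp_6(2),\ \Sp_6(4),\ \Sp_8(2),\ \Omega_8^+(2),\ \Omega_8^+(4),
\end{equation}
or the factorization is that of row~$24$, in which each factor is unique up to conjugacy.
\end{theorem}

The idea of the proof is as follows. Typically one factor $K$ contains the stabilizer of a vector. Exactness then forbids the nontrivial semisimple elements of $H\cap L$ to have fixed vectors, and Fleischmann, Lempken and Tiep~\cite{FLT} showed that very few perfect groups act in this way (see also~\cite{GW}). From this we deduce that the orbits of $H$ are too short (Proposition~\ref{PropOrbit}). The one argument serves for linear, unitary and plus type orthogonal groups, for $\G_2(q)<\Omega_7(q)$, and for $\GO^-_{2m}(q)<\Sp_{2m}(q)$. It fails exactly for the nine groups~\eqref{EqnNine}.

Like the proof in~\cite{LWX}, ours starts from the maximal factorizations of~\cite{LPS1990}. That proof also needs the theorems of Hering and of Cameron and Kantor, the lists of transitive subgroups and the main theorem of~\cite{LPS2010}, the classifications in~\cite{BL,LX}, an induction over ``near-exact'' factorizations, and machine calculations in more than a dozen groups outside~\eqref{EqnNine}. We need none of these, nor the much longer classification of all factorizations in~\cite{GLWX}. The enumeration of the factorizations inside the last eight groups of~\eqref{EqnNine} remains a finite machine calculation. We quote it from~\cite{LWX} and have not repeated it. It is the only result of that paper that we use.

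Several ideas are borrowed. The passage to a quotient of a maximal subgroup by means of primitive prime divisors is the usual method of~\cite{LWX,LX,LPS2010}. The group $\SL_2(q^{m/2})$, together with the unipotent elements centralizing it, is already the critical case in~\cite{LWX,LPS2010}. In odd dimension we show that a factor contains a whole unipotent radical, as~\cite{BL} does for solvable factors.

Section~\ref{SecPre} recalls the maximal factorizations, and Section~\ref{SecSemi} proves the orbit bound. Theorems~\ref{ThmClassical} and~\ref{ThmExact} are proved in Sections~\ref{SecClassical} and~\ref{SecFinal} respectively.

\section{Preliminaries}\label{SecPre}

Throughout, $q=p^f$ with $p$ prime, $n_p$ is the $p$-part of $n$, and $X\oo$ is the last term of the derived series of $X$. Facts about individual small groups come from~\cite{Atlas}.

Let $\Phi_d^*(p)$ be the largest divisor of $p^d-1$ coprime to every $p^i-1$ with $0<i<d$. Its prime divisors are $1$ modulo $d$. By Zsigmondy's theorem, $\Phi_d^*(p)>1$ for $d\ge3$ unless $p^d=64$. For $e\ge3$ let $r_e$ be a prime divisor of $\Phi^*_{ef}(p)$. We put $r_3=7$ if $q=4$, and leave $r_6$ undefined if $q=2$. Then $r_e$ divides $q^i-1$ only if $e\mid i$, and $r_e$ does not divide $|\Out(S)|$ for a simple classical group $S$ over $\bbF_q$.

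We name subgroups by their type, as in~\cite{LPS1990}. Thus $\Pa_i$ and $\N_i$ stabilize a totally singular and a nonsingular $i$-space. The sign in $\N_2^\pm$ is the type of the $2$-space, and the sign in $\N_1^\pm$ is that of the perpendicular hyperplane. For even $q$ we identify $\Omega_{2m+1}(q)$ with $\Sp_{2m}(q)$, and $\N_1^\pm$ with $\GO_{2m}^\pm(q)$.

\begin{lemma}[{\cite[Lemma~2]{LPS1996}}]\label{LemStar}
Let $G=HK$ be almost simple with socle $L$, with $H$ and $K$ core-free. Put $G^*=HL\cap KL$, $H^*=H\cap G^*$ and $K^*=K\cap G^*$. Then $G^*=H^*K^*=H^*L=K^*L$. Hence all maximal subgroups of $G^*$ containing $H^*$ or $K^*$ are core-free.
\end{lemma}

\begin{proof}
If $hk\in G^*$, then $h\in KL$ and $k\in HL$, so that $h,k\in G^*$. The rest follows from Dedekind's law.
\end{proof}

If $G=AB$ is almost simple with socle $L$, and $A$ and $B$ are maximal and core-free, we call $A\cap L$ and $B\cap L$ \emph{listed subgroups} of $L$, and each a \emph{partner} of the other. The next theorem is the part of \cite[Theorem~A]{LPS1990} that we need. It includes the corrections in~\cite{GGS} and \cite[\S2.2]{GLWX}; see also \cite[Appendix~A]{LX}.

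\begin{theorem}\label{ThmLPS}
Let $L$ be a simple classical group other than $\PSL_2(q)$, $\PSL_4(2)$, $\PSU_4(3)$, $\Omega_7(3)$, $\Omega_8^+(2)$ and $\POm_8^+(3)$. Up to automorphisms, every pair of partners, not both solvable, occurs in Table~$\ref{TabMax}$. The listed subgroups of $\Omega_7(3)$ not in the table are $\Sp_6(2)$, $\Sy_9$ and $2^6.\A_7$. Those of $\POm_8^+(3)$ are $\Omega_8^+(2)$, $2^6.\A_8$ and parabolic subgroups with Levi factor of type $\GL_3(3)$.
\end{theorem}

\begin{table}[htbp]
\caption{Possible partners ($b$ is prime, and $\dagger$ requires $q\in\{2,4\}$)}\label{TabMax}
\footnotesize
\begin{tabular}{|l|l|l|}
\hline
$L$ & $A\cap L$ & $B\cap L$\\
\hline
$\PSL_n(q)$ & $\GL_{n/b}(q^b).b$, $\Sp_n(q)$ & $\Pa_1$, $\Pa_{n-1}$, antiflag stabilizer\\
$\PSU_{2m}(q)$ & $\Pa_m$, $\Sp_{2m}(q)$, $\GL_m(q^2).2^\dagger$ & $\N_1$\\
\hline
$\PSp_{2m}(q)$ & $\Sp_{2m/b}(q^b).b$ & $\Pa_1$\\
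$\Sp_{2m}(q)$, $q$ even & $\Sp_{2m/b}(q^b).b$ & $\GO_{2m}^\pm(q)$, $\N_2^\dagger$ ($b=2$)\\
 & $\Pa_m$, $\Sp_m(q)\wr2$, $\GO_{2m}^+(q)^\dagger$, $\Sp_{2m}(q^{1/2})$ & $\GO_{2m}^-(q)$\\
 & $\Sz(q)$ ($m=2$) & $\GO_4^+(q)$\\
 & $\G_2(q)$ ($m=3$) & $\Pa_1$, $\N_2$, $\GO_6^\pm(q)$\\
\hline
$\Omega_{2m+1}(q)$, $q$ odd & $\Pa_m$, $\PSp_6(q)$ ($m=6$), $\mathrm{F}_4(q)$ ($m=12$) & $\N_1^-$\\
 & $\G_2(q)$ ($m=3$) & $\Pa_1$, $\N_1^\pm$, $\N_2^\pm$\\
\hline
$\POm_{2m}^-(q)$, $m\ge4$ & $\GU_m(q)$ ($m$ odd) & $\Pa_1$, $\N_1$, $\N_2^+$\\
 & $\Omega_m^-(q^2).2^\dagger$ ($m$ even) & $\N_1$\\
\hline
$\POm_{2m}^+(q)$, $m\ge5$ & $\Pa_m$, $\GL_m(q).2$ & $\N_1$, $\N_2^-$\\
 & $\GU_m(q).2$ ($m$ even) & $\Pa_1$, $\N_1$, $\N_2^+$\\
 & $\Sp_2(q)\otimes\Sp_m(q)$, $\Omega_m^+(q^2).2^2$ ($m$ even) & $\N_1$\\
 & $\Omega_9(q)$ ($m=8$), $\mathrm{Co}_1$ ($m=12$, $q=2$) & $\N_1$\\
\hline
$\POm_8^+(q)$, each entry & $\Pa_1$, $\N_1$, $\N_2^\pm$, $\N_3$, $\Omega_8^-(q^{1/2})$, $\Omega_4^+(q^2).2^{2\,\dagger}$ & $\N_1$\\
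up to triality & $\Pa_1$, $\N_2^{+\,\dagger}$, $\Omega_8^-(q^{1/2})$ & $\N_2^-$\\
\hline
$\PSL_3(4)$ & $\PSL_2(7)$ & $\A_6$\\
$\PSL_5(2)$ & $31{:}5$ & $\Pa_2$, $\Pa_3$\\
$\PSU_3(3)$; $\PSU_3(5)$; $\PSU_9(2)$ & $\PSL_2(7)$; $\A_7$; $\J_3$ & $\Pa_1$\\
$\PSU_6(2)$; $\PSU_{12}(2)$ & $\PSU_4(3).2$, $\M_{22}$; $\mathrm{Suz}$ & $\N_1$\\
$\PSp_4(3)$ & $2^4.\A_5$ & $\Pa_1$, $\Pa_2$\\
$\PSp_6(3)$; $\Omega_{10}^-(2)$ & $\PSL_2(13)$; $\A_{12}$ & $\Pa_1$\\
$\Sp_8(2)$ & $\Sy_{10}$; $\PSL_2(17)$ & $\GO_8^-(2)$; $\GO_8^+(2)$\\
\hline
\end{tabular}
\end{table}

For exceptional groups we use~\cite{HLS}, corrected as in \cite[\S2.2]{GLWX}.

\begin{theorem}\label{ThmHLS}
If an almost simple exceptional group of Lie type is a product of two core-free subgroups, then its socle is one of the following:
\begin{enumerate}[{\rm(a)}]
\item $\G_2(q)$ with $p=3$, the factors being of type $\SL_3(q)$, $\SU_3(q)$ or ${}^2\G_2(q)$;
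\item $\G_2(4)$, one factor containing $\SU_3(4)$ and the other $\J_2$, $\G_2(2)'$ or $\SL_3(4)$;
\item $\mathrm{F}_4(q)$ with $p=2$, the factors containing $\Sp_8(q)$ and ${}^3\mathrm{D}_4(q)$.
\end{enumerate}
\end{theorem}

\begin{lemma}[Descent]\label{LemDescent}
Let $G=HK$ with $H\le A\le G$ and $K\le B\le G$, and let $\ov B=B/N$ be almost simple with socle $S$. Suppose that $|G:A|$ does not divide $|B|/|S|$. Then either $\ov K\ge S$, or $\ov K\cap S$ lies in a listed subgroup of $S$.
\end{lemma}

\begin{proof}
We have $B=(A\cap B)K$ and $|B:A\cap B|=|G:A|$. So $\ov{A\cap B}$ does not contain $S$. If $\ov K$ does not either, apply Lemma~\ref{LemStar} to $\ov B$.
\end{proof}

In the first case we say that $K$ \emph{covers} $S$. In the second, $\ov K\cap S$ arises from a new factorization, so the descent can be repeated. In our applications the condition on $|G:A|$ is evident. Moreover, the primes $r_e$ do not divide $|B|/|S|$, so those dividing $|K|$ divide $|\ov K\cap S|$.

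A descent sometimes shows that the preimage $K_0\trianglelefteq K$ of $\ov K\cap S$ fixes a point or a nondegenerate $2$-space of the natural module $V$ of $G$. In each such case $K_0$ has an element $x$ of some order $r_e$ for which $\Cen_V(x)$ is a nondegenerate $2$-space. This space contains all $K_0$-invariant subspaces of dimension at most $2$, and $K$ fixes their span. So the same conclusion holds for $K$.

\begin{lemma}\label{LemPrimes}
Let $S$ be $\Omega_{2k+1}(q)$, $\PSp_{2k}(q)$ or $\POm^\pm_{2k}(q)$ with $k\ge4$, and put
\begin{align*}
\Pi_1&=r_{2k}r_{2k-2},&\Pi_2&=r_{2k}r_{k-1}\quad(k\text{ even}),\\
\Pi_3&=r_kr_{2k-2}\quad(k\text{ odd}),&\Pi_4&=r_{2k}r_kr_{2k-4}\quad(k\text{ odd}).
\end{align*}
For $q=2$, read $r_6$ as $27$ in $\Pi_1$ and as $7$ in $\Pi_4$. If $\Pi_i$ divides the order of a listed subgroup $M$ of $S$, then $S=\Omega_{2k+1}(q)$, and either $M=\N_1^-$ with $i\le2$, or $M=\N_1^+$ with $i=3$.
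\end{lemma}

\begin{proof}
Apart from $\N_1^-$, the listed subgroups of order divisible by $r_{2k}$ are $\Sp_{2k/b}(q^b).b$, $\PSL_2(17)$, $\GU_k(q)$, $\Omega_k^-(q^2).2$ and $\A_{12}$. None has order divisible by $r_{2k-2}$, or by $r_{k-1}$ when $k$ is even. For odd $k$, those of order divisible by $r_k$ are $\N_1^+$, $\Pa_k$, $\GL_k(q).2$, $\Sp_{2k}(q^{1/2})$ and $\Sp_{2k/b}(q^b).b$. Only the first has order divisible by $r_{2k-2}$. Only the last has order divisible by $r_{2k}$, and its order is coprime to $r_{2k-4}$.
\end{proof}

\section{Semiregular linear groups}\label{SecSemi}

A linear group in characteristic $p$ is \emph{$p'$-semiregular} if its nontrivial $p'$-elements fix no nonzero vector. Its $p'$-subgroups are then Frobenius complements. In these, Sylow subgroups are cyclic or generalized quaternion, and a subgroup whose order is a product of two primes is cyclic.

\begin{theorem}[Fleischmann--Lempken--Tiep~\cite{FLT}]\label{ThmFLT}
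Let $Y\ne1$ be a finite perfect $p'$-semiregular group. Then $Y/\bfO_p(Y)$ is one of the following:
\begin{enumerate}[{\rm(a)}]
\item $\SL_2(p^a)$ with $p^a>3$;
\item $\Sz(2^a)$ or $\Sz(2^a)\times\SL_2(2^c)$, where $p=2$ and $a,c>1$ are odd and coprime;
\item $\SL_2(\ell)$ for certain primes $\ell\ge5$, where $p=3$;
\item $\SL_2(5)$, where $p\ge7$.
\end{enumerate}
\end{theorem}

\begin{hypothesis}\label{HypSemi}
Let $V$ be an $\bbF_p$-space of dimension $d$ or $2d$, where $d\ge4$, and let $X_0\trianglelefteq X\le\GL(V)$ with $X/X_0$ solvable. Assume that $X_0$ is nonsolvable and $p'$-semiregular, that $\Phi_d^*(p)$ divides $|X_0|$, and that $|X_0|$ divides $p^d(p^d-1)$. Put $Y=X\oo$ and $C=\Cen_X(Y)$.
\end{hypothesis}

\begin{lemma}\label{LemStructure}
Under Hypothesis~$\ref{HypSemi}$, one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $\dim V=2d$ and $|X|_p\le p^{d/4}d_p$;
\item $Y$ is quasisimple, its composition factors on $V$ have dimension at least $d$, and $Y/\bfO_p(Y)$ is $\SL_2(p^{d/2})$, or $\Sz(2^{d/4})$ with $p=2$, or $\SL_2(\ell)$ with $p=3$.
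\end{enumerate}
If $\dim V=d$, then $p$ divides $|Y|$ and $|X|_p\le p^{d/2}(d/2)_p$.
\end{lemma}

\begin{proof}
First suppose that some prime divisor $r$ of $\Phi_d^*(p)$ does not divide $|Y|$. Note that $r\ge5$. Let $R\le X_0$ have order $r$, and let $D=\bfO_{r'}(X_0)$. Since $X_0$ is $r$-solvable with cyclic Sylow $r$-subgroups, $DR\trianglelefteq X$, and so $X=D\Nor_X(R)$. For each prime $s$, the group $R$ normalizes a Sylow $s$-subgroup $D_s$ of $D$. If $s\ne p$, then $R$ centralizes $D_s$, because $D_sR$ is a Frobenius complement. Hence $[D,R]=[D_p,R]$ is a normal $p$-subgroup of $D$, and $X=\bfO_p(X)\Nor_X(R)$.

Thus $\Nor_X(R)$ is nonsolvable. All irreducible $R$-submodules of $V$ have dimension $d$, so $\dim V=2d$, and $\Nor_X(R)$ lies in $\GaL_2(p^d)$ and is irreducible on $V$. Therefore $\bfO_p(X)=1$ and $X\le\GaL_2(p^d)$. By Dickson's theorem, $Y$ is $\SL_2(p^a)$ or $\SL_2(5)$, and $|X|_p\le|Y|_p\,d_p$. In the first case $2a$ is a proper divisor of $d$. So $|Y|_p\le p^{d/4}$ in both cases, and~(a) holds.

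Now suppose that all prime divisors of $\Phi_d^*(p)$ divide $|Y|$, and put $S=Y/\bfO_p(Y)$. If $p^d=64$, then $S=\SL_2(8)$ by its order. Otherwise let $r$ be such a prime. For $S=\SL_2(p^a)$, the order of $S$ gives $2a\mid d$, and $r$ gives $d\mid2a$. In case~(b) of Theorem~\ref{ThmFLT} we obtain $d=4a$ in the same way, and the product is excluded as $2c\nmid4a$. In case~(d) we have $r=5$, $d=4$, and $\Phi^*_4(p)=(p^2+1)/2$ is a multiple of $25$. The subgroup of order $5$ in a cyclic Sylow $5$-subgroup of $X_0$ then lies in $Y$ and centralizes $S$, which is absurd.

So $S$ is as in~(b), and $p$ divides $|S|$. Moreover, $S$ has no nontrivial $\bbF_p$-module of dimension less than $d$. Since $|\bfO_p(Y)|<p^d$, the perfect group $Y$ centralizes $\bfO_p(Y)$. This proves~(b).

Let $w$ be the dimension of an absolutely irreducible constituent of $Y$ on $V$. For $\SL_2(\ell)$ we have $w\ge(\ell-1)/2$. So in the three cases of~(b),
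\begin{equation}\label{EqnAut}
|X:C|_p\le|\Aut(Y)|_p\le p^{d/2}(d/2)_p,\quad 2^{d/2},\quad w+1,
\end{equation}
respectively. If $\dim V=d$, then $C$ is a $p'$-group by Schur's lemma, and $w+1\le d+1\le3^{d/2}$. The last assertion follows.
\end{proof}

\begin{proposition}\label{PropOrbit}
Assume Hypothesis~$\ref{HypSemi}$ with $\dim V=2d$ and $p^d\ne16$. If $p^d=81$, assume that $X$ consists of similarities of a nondegenerate quadratic form. Let $\calA$ be $V$ or, if $p=2$, any affine space over $V$ on which $X$ acts compatibly. Let $\Delta$ be an $X$-orbit on $\calA$ whose length is divisible by $p^d-1$. Then
\[
|\Delta|_p\le p^{3d/4},\quad\text{with equality only if }p^d=256.
\]
\end{proposition}

\begin{proof}
As $d_p<p^{d/2}$, we may assume that Lemma~\ref{LemStructure}(b) holds. Let $E$ be a Sylow $p$-subgroup of the solvable group $C$. If $E=1$, the result follows from~\eqref{EqnAut}. So let $E\ne1$, and put $W=\Cen_V(E)$. Then $W$ and $V/W$ are irreducible $Y$-modules of dimension $d$, and $u-1$ induces an isomorphism $V/W\to W$ for each $1\ne u\in E$. In particular, $|E|\le|\mathrm{End}_Y(W)|=p^{d/w}$.

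For $\SL_2(\ell)$ with $\ell\ge7$, this gives $|X|_3\le(d+1)3^{d/3}<3^{3d/4}$. For $\Sz(2^a)$ we have $d=4a$ and $w\ge4$, so $|X|_2\le2^{3a}$. Equality would require $|E|=2^a$. Then $C$ lies in a Borel subgroup of $\GL_2(2^a)$ if $V$ is semisimple, and in any case $|C|$ divides $2^a(2^a-1)^2$. But then $2^a+1$ does not divide $|X|$, although it divides $|\Delta|$.

There remain $\SL_2(Q)$ with $Q=p^{d/2}$, and $\SL_2(5)<\SL_2(9)$ with $Q=9$. By Steinberg's tensor product theorem, an irreducible $\bbF_p\SL_2(Q)$-module of dimension $d$ is the natural module or the $\Omega_4^-$-module, and the latter is not $p'$-semiregular. So $W=\bbF_Q^2$, and this is also true for $\SL_2(5)$. Every vector of $W$ is therefore fixed by a Sylow $p$-subgroup of $Y$.

For $1\ne u\in E$, the map $x\mapsto x^u-x$ from $\calA$ to $V$ commutes with $Y$. Its image is a $Y$-invariant coset of $W$, hence is $W$. So it induces a $Y$-equivariant bijection $\calA/W\to W$. Take $x\in\Delta$, and choose a Sylow $p$-subgroup $P$ of $Y$ fixing $x+W$. Put $W_1=\Cen_W(P)=[W,P]$, of order $Q$. Then $x^u-x\in W_1$ for all $u\in E$. We claim that
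\begin{equation}\label{EqnClaim}
x^s-x\in W_1\quad\text{for all }s\in P.
\end{equation}
Granted this, the orbit of $x$ under $EP$ lies in $x+W_1$. As $EP$ is a Sylow $p$-subgroup of $CY$, we obtain
\[
|\Delta|_p\le Q\,|X:CY|_p\le p^{d/2}(d/2)_p.
\]
This suffices, since $(d/2)_p\le p^{d/4}$, with equality only for $p^d\in\{16,256\}$.

If $p=2$, then $Q\ge8$, so that $Y=\SL_2(Q)$ and $s^2=1$. For $s\ne1$ it follows that $x^s-x\in\Cen_W(s)=W_1$, which is~\eqref{EqnClaim}.

Let $p$ be odd, and write $V_1/W=\Cen_{V/W}(P)$. Commutation induces a biadditive map $V_1/W\times P\to W/W_1$, and we must show that it vanishes. Suppose that $Q\ne9$, so that $Y=\SL_2(Q)$. The diagonal torus acts on these three $\bbF_p$-spaces with eigencharacters of the form $t^{p^i}$, $t^{2p^j}$ and $t^{-p^k}$. A nonzero map thus makes some $p^i+2p^j+p^k$ a multiple of $Q-1$. But a positive multiple of $Q-1$ has base $p$ digit sum at least $(p-1)d/2>4$.

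Finally let $Q=9$, and let $\beta$ be the bilinear form. Here $W=W^\perp$ and $V_1=W_1^\perp$. The rule $\delta_s(y,z)=\beta(y^s-y,z)$ defines an alternating form on the $2$-dimensional $\bbF_3$-space $V_1/W$. It is additive in $s$, and it vanishes for $s\in\bfO_3(Y)\le E$. An element of order $4$ in $\Nor_Y(P)$ has determinant $1$ on $V_1/W$ and inverts $P/\bfO_3(Y)$. Hence $\delta_s=-\delta_s=0$, and $x^s-x\in V_1^\perp=W_1$.
\end{proof}

\section{Exact factorizations of classical groups}\label{SecClassical}

We now prove Theorem~\ref{ThmClassical}. By Lemma~\ref{LemStar}, we may work under the following hypothesis.

\begin{hypothesis}\label{HypMain}
Let $G=HK=HL=KL$, where $H$ and $K$ are nonsolvable, $H\cap K=1$, and the socle $L$ is a classical group not in~\eqref{EqnNine}. Let $A\ge H$ and $B\ge K$ be maximal subgroups of $G$.
\end{hypothesis}

This is assumed throughout the section, and we interchange $(H,A)$ with $(K,B)$ when convenient. No nontrivial element of $H$ is conjugate to an element of $K$. Also $|H\cap L||K\cap L|$ divides $|L|$, while $|G:A|$ divides $|K|$ and $|G:B|$ divides $|H|$.

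Both $H\cap L$ and $K\cap L$ have even order. So neither contains a Sylow $2$-subgroup of $L$, and $L$ has more than one class of involutions. This excludes $\PSL_2(q)$, $\PSL_3(q)$, $\PSU_3(q)$ and $\PSU_4(3)$. Burnside's $p^aq^b$-theorem excludes $\PSU_4(2)\cong\PSp_4(3)$, which has order $2^6\cdot3^4\cdot5$.

\subsection{Stabilizers of vectors}

\begin{proposition}\label{PropVector}
Neither $H\oo$ nor $K\oo$ is one of the following naturally embedded groups:
\begin{enumerate}[{\rm(a)}]
\item $\SL_{m-1}(q)<\PSL_m(q)$, $\SU_{m-1}(q)<\PSU_m(q)$ with $m$ even, or $\Omega_{2m-1}(q)<\POm_{2m}^+(q)$, where $m\ge4$; or $\G_2(q)<\Omega_7(q)$;
\item $\Omega_{2m}^-(q)<\Omega_{2m+1}(q)$, where $m\ge2$;
\item $\Omega_{2m}^+(q)<\Sp_{2m}(q)$ or $\Omega_{2m-1}(q)<\Omega_{2m}^-(q)$, where $q$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $K\oo$ is such a group. Then $G=KL$ preserves its $L$-class, and $H$ is transitive on this class.

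(a) A quasisimple cover $\Omega$ of $L$ acts on an orthogonal $\bbF_q$-space $V$ of dimension $2m$. In the four cases, $V$ is the sum of the natural module and its dual with the form $(v,\varphi)\mapsto\varphi(v)$, the unitary space with its norm, the natural module, and the spin module (with $m=4$). In each case $\Omega$ is transitive on the $q^{m-1}(q^m-1)$ vectors of any given nonzero norm, and $K\oo$ is the image of the stabilizer of such a vector $v$.

Let $X$ be the group of semisimilarities of $V$ that normalize $\Omega$ and induce elements of $H$, and let $X_0=X\cap\Omega$. Then $X$ maps onto $H$, and the kernel is transitive on the nonsingular vectors fixed by $\Omega_v$. So $\Delta=v^X$ is a union of $\Omega$-orbits. By exactness, $X_0$ is semiregular on $v^\Omega$. The fixed space of a $p'$-element of $\Omega$ is nondegenerate of even dimension, so it meets $v^\Omega$ unless it is zero. Hence $X_0$ is $p'$-semiregular, and Hypothesis~\ref{HypSemi} holds with $d=mf$.

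Since $|\Delta|_p\ge q^{m-1}\ge p^{3d/4}$, Proposition~\ref{PropOrbit} gives $m=4$ and $q\in\{2,4\}$. These groups have been excluded.

(b) Let $q$ be even. The quadratic forms polarizing to the symplectic form constitute an affine space over the natural module $V$, and $H$ is transitive on the set $\Delta$ of forms of minus type. An element of odd order with a nonzero fixed vector fixes forms of both types. So $H\cap L$ is $2'$-semiregular, and its order divides $|L:K\oo|=q^m(q^m-1)$. Here $d=mf\ge5$ and $|\Delta|=2^{d-1}(2^d-1)$, contrary to Proposition~\ref{PropOrbit}.

Let $q$ be odd. Then $H$ is transitive on the set $\Delta$ of points of minus type in the natural module $V$, and no nontrivial element of $H\cap L$ fixes a vector spanning such a point. Every nondegenerate subspace of dimension at least $2$ contains a point of $\Delta$. So each involution of $H\cap L$ has a $1$-dimensional fixed space, and $H\cap L$ contains no four-group. By the theorems of Burnside and Brauer--Suzuki, a minimal normal subgroup of $H$ inside $L$ is elementary abelian. It has nonzero fixed vectors, since $\dim V$ is odd. Thus $H$ is reducible.

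A proper $H$-invariant subspace contains no point of $\Delta$. It follows that a minimal one, $W$ say, is totally singular of dimension $m$. Then $H$ is transitive on the points of $V/W^\perp$, and hence on those of $W$. Let $U$ be the unipotent radical of $G_W$. An involution $z\in H\cap L$ acts as $-1$ on $W$ and on $V/W^\perp$, so it centralizes $G_W/U$ and $U'$. If $H\cap U\le U'$, then $z$ is central in $H$, and $H$ fixes the nonsingular point $\Cen_V(z)$, which is impossible.

So $H\cap U$ has a nonzero image $M$ in $U/U'\cong W$. This meets every $1$-space in the same number $k$ of vectors, whence $|M|=1+(k-1)(q^m-1)/(q-1)\equiv k\pmod q$. As $k<|M|$ are powers of $p$, we get $k=q$. Therefore $U\le H$. But $|U|=q^{m(m+1)/2}$ exceeds $|L:K\oo|_p=q^m$.

(c) As before, $H\oo$ is $2'$-semiregular. The odd part of its order divides $q^m+1$. By Theorem~\ref{ThmFLT}, it is divisible by $15$ or by $2^a-1$ for some $a\ge3$. No such number divides $2^{mf}+1$.
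\end{proof}

\subsection{Linear groups}

\begin{proposition}\label{PropLinear}
$L$ is not a linear group.
\end{proposition}

\begin{proof}
Let $L=\PSL_n(q)$. We may take $A$ of type $\GL_{n/b}(q^b).b$ or $\Sp_n(q)$, and we put $b=2$ in the second case. Since $H$ is nonsolvable, $n$ is composite. The prime $r_{n-1}$ divides $|K|$.

Suppose that $K$ does not cover $\PSL_{n-1}(q)$. Descent leads to a subgroup of one of the same two types, with a prime $b'$ dividing $n-1$. So $n-1$ is composite too, and $n\ge9$. Let $e=n-3$ if $b=2$, and $e=n-2$ otherwise. Neither $b$ nor $b'$ divides $e$, so $r_e$ divides neither $|H|$ nor $|K|$, a contradiction.

Thus $K$ covers $\PSL_{n-1}(q)$. Since $(n,q)\ne(4,2)$, we have $\mathrm{H}^1(\SL_{n-1}(q),\bbF_q^{n-1})=0$ by~\cite{Bell}. Hence, up to duality, $K\oo$ is the natural $\SL_{n-1}(q)$ or the vector stabilizer $q^{n-1}{:}\SL_{n-1}(q)$. Proposition~\ref{PropVector} excludes the former. In the latter case the preimage of $H\cap L$ in $\SL_n(q)$ is semiregular on nonzero vectors, so it is a $p'$-group. This contradicts Lemma~\ref{LemStructure} with $d=nf$.
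\end{proof}

\subsection{Unitary groups}

\begin{proposition}
$L$ is not a unitary group.
\end{proposition}

\begin{proof}
Let $L=\PSU_n(q)$. If $n$ is odd, then $L=\PSU_9(2)$, $A\cap L=\J_3$ and $B=\Pa_1$. As $17\cdot19$ divides $|H|$, we have $H\oo=\J_3$. By descent, $K$ covers $\PSU_7(2)$. But $|\J_3|_3|\PSU_7(2)|_3=3^{13}>|L|_3$.

So $n$ is even and $B=\N_1$. By Proposition~\ref{PropVector}, $K$ does not cover $S=\PSU_{n-1}(q)$. Descent leaves $(n,q)=(10,2)$ or $(4,5)$. In the first case $19\cdot43$ divides $|K|$, but not the order of a listed subgroup of $S$. In the second, $\ov K\cap S\le\A_7$, so $|H|_5=5^5$ and $A=\Pa_2$. As $13$ divides $|H|$, the group $H$ covers $\PSL_2(25)$ and is irreducible on $\bfO_5(A)=5^4$. Hence $|H|_5$ is $5^2$ or $5^6$, a contradiction.
\end{proof}

\subsection{Orthogonal groups}

We first dispose of two groups with many exceptional partners.

\begin{lemma}\label{LemThree}
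$L$ is neither $\Omega_7(3)$ nor $\POm_8^+(3)$.
\end{lemma}

\begin{proof}
The orders are $2^9\cdot3^9\cdot5\cdot7\cdot13$ and $2^{12}\cdot3^{12}\cdot5^2\cdot7\cdot13$. Let $13$ divide $|K|$. Then $G/L$ is a $2$-group, as the class of $B\cap L$ is not invariant under triality. By~\cite{Atlas}, $K$ has a unique nonabelian composition factor $T$, and $T$ is $\PSL_3(3)$, $\PSL_2(13)$, $\PSL_4(3)$, $\G_2(3)$ or $\Omega_7(3)$. The primes $5$ and $7$ divide $|K|$ only if they divide $|T|$. Also,
\begin{equation}\label{EqnA7}
\text{if $35$ divides $|H|$ and $|H\cap L|_2\le2^5$, then $|H|_3=9$,}
\end{equation}
since the only possible nonabelian composition factor of such an $H$ is $\A_7$.

Let $L=\Omega_7(3)$. Proposition~\ref{PropVector} excludes $T=\G_2(3)$. If $T=\PSL_4(3)$, then $|H\cap L|$ divides $756$, so $H$ is solvable. If $T=\PSL_3(3)$, then $|K|_3\in\{3^3,3^6,3^9\}$, against~\eqref{EqnA7}. If $T=\PSL_2(13)$, then $|G:H|$ is $1092$ or $2184$. This forces $H$ to have index $3$ or $6$ in $\Pa_1$, which has no such subgroup.

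Let $L=\POm_8^+(3)$. Proposition~\ref{PropVector} excludes $T=\Omega_7(3)$. If $T=\PSL_4(3)$, then $|K|_3\in\{3^6,3^{12}\}$, against~\eqref{EqnA7}. Otherwise $25$ divides $|H|$, so $A\cap L=\Omega_8^+(2)$ and $|K|_3\ge3^7$. Then $T=\PSL_3(3)$, so $175$ divides $|H|$. Hence $H\cap L=\Omega_8^+(2)$, which contains a Sylow $2$-subgroup of $L$.
\end{proof}

\begin{proposition}\label{PropOdd}
$L$ is not $\Omega_{2m+1}(q)$ with $q$ odd and $m\ge2$.
\end{proposition}

\begin{proof}
Suppose first that $m=3$ and $B\cap L=\G_2(q)$. By Proposition~\ref{PropVector}, $K$ does not cover $\G_2(q)$. By Theorem~\ref{ThmHLS}, $r_3r_4$ or $r_4r_6$ then divides $|H|$. So $A=\N_1^\pm$, and descent in $\PSL_4(q)$ or $\PSU_4(q)$ gives $H\oo=\Omega_6^\pm(q)$. This group has an involution with a $4$-dimensional $(-1)$-eigenspace. Such an involution is conjugate to every involution of $\G_2(q)$, a contradiction.

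In the other cases we may take $B=\N_1^-$. If $m\ge3$, then $r_{2m}r_{2m-2}$ divides $|K|$, and $K$ covers $\POm_{2m}^-(q)$ by descent. If $m=2$, then $\Phi_{4f}^*(p)>5$ divides $|K|$, and the same holds by Dickson's theorem. This contradicts Proposition~\ref{PropVector}.
\end{proof}

\begin{proposition}
$L$ is not $\POm_{2m}^\pm(q)$ with $m\ge5$.
\end{proposition}

\begin{proof}
Suppose first that $L=\Omega_{10}^-(2)$, $A\cap L=\A_{12}$ and $B=\Pa_1$. As $17$ divides $|K|$, the image of $K$ in $\GO_8^-(2)$ contains $\Omega_4^-(4)$. So $5$ divides $|K|$, and $25\nmid|H|$. As $495$ divides $|H|$, the group $H\oo$ is $\M_{11}$ or $\M_{12}$. Then $7$ divides $|K|$, so $K$ covers $\Omega_8^-(2)$. Since $|H|_2<2^8$, the group $K$ meets, and hence contains, $\bfO_2(B)=2^8$. Thus $K$ contains a Sylow $2$-subgroup of $L$, which is impossible.

Otherwise take $A$ and $B$ as in Table~\ref{TabMax}. In the notation of Lemma~\ref{LemPrimes} with $k=m-1$, the index $|G:A|$ is divisible by
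\[
\begin{array}{ll}
\Pi_2&\text{if $A$ has type $\GU_m(q)$ with $m$ odd,}\\
\Pi_3&\text{if $A$ has type $\GU_m(q).2$ with $m$ even,}\\
\Pi_4&\text{if $A$ has type $\Omega_m^\pm(q^2)$,}\\
\Pi_1&\text{in all other cases.}
\end{array}
\]
Suppose that $B=\N_1$. If $K$ covers $\Omega_{2m-1}(q)$, then by Proposition~\ref{PropVector}, $L$ has minus type and $q$ is odd; so $A$ has type $\GU_m(q)$. If not, then Lemma~\ref{LemPrimes} shows that $K$ lies in $\N_2^-$ (for $\Pi_1$) or in $\N_2^+$ (for $\Pi_2$ and $\Pi_3$), and we replace $B$ by this subgroup. As $\N_2^-$ is maximal, in the case of $\Pi_1$ the group $A$ has type $\Pa_m$ or $\GL_m(q).2$.

For $B=\Pa_1$ or $\N_2^\pm$, the same lemma shows that $K$ covers $\POm_{2m-2}^\pm(q)$. (For $\Omega_{10}^+(2)$ the descent may lose a factor $3$ of $27$, but $9\nmid|\Omega_4^-(4).2|$.) So $K$ has a section $\POm_{2m-2}^\pm(q)$ in every remaining case, and
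\[
|H\cap L|_{p'}\le2(q^m+1)(q^{m-1}+1).
\]
This is less than $|S|_{p'}$, where $S=\PSL_m(q)$ or $\PSU_m(q)$ is the nonabelian composition factor of $A$. Hence $H$ does not cover $S$.

If $L$ has minus type, then $m$ is odd, and descent forces $S=\PSU_9(2)$. Here $17\cdot19$ divides $|G:B|$, so $H$ has a section $\J_3$. But $|\J_3|_3=3^5$, whereas $|L|_3/|\Omega_{16}^-(2)|_3=3^4$.

So $L$ has plus type. From $G=HB$ we see that $H$ is transitive on a set of subspaces of the natural module $W$ of $S$, as follows.
\begin{itemize}
\item If $A=\Pa_m$, take the subspaces of codimension $2$. These are the spaces $U^\perp\cap W$, where $U$ is a $2$-space of minus type.
\item If $A$ has type $\GL_m(q).2$, take the decompositions $W=W_1\oplus W_2$ with $\dim W_1=2$. Each arises by projecting some such $U$ to $W$ and $W^*$.
\item If $A$ has type $\GU_m(q).2$, take the isotropic points when $B=\Pa_1$, and the nondegenerate $2$-spaces when $B=\N_2^+$. Each is the $\bbF_{q^2}$-span of a singular point or of a $2$-space of plus type, respectively.
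\end{itemize}
The stabilizer in $S$ of such an object lies in no listed subgroup with a nonsolvable partner. By Lemma~\ref{LemStar}, $H$ covers $S$, a contradiction.
\end{proof}

\begin{proposition}
$L$ is not $\POm_8^\pm(q)$.
\end{proposition}

\begin{proof}
Let $L$ have minus type. Then $q\in\{2,4\}$, $B=\N_1$, and $H\oo=\Omega_4^-(q^2)$ since $r_8$ divides $|H|$. The order of $K$ is a multiple of $q^8(q^2-1)(q^6-1)/2$, and $K$ does not cover $S=\Sp_6(q)$ by Proposition~\ref{PropVector}. For $q=4$, descent puts $\ov K\cap S$ in $\G_2(4)$ or $\Sp_2(64).3$, so $|K|_2\le2^{14}$, which is too small. For $q=2$ it gives $\ov K=\G_2(2)$. Then $H$ and $K$ both contain elements of order $3$ with a $4$-dimensional fixed space, and these are conjugate.

Let $L$ have plus type, so that $q\ge5$. No listed subgroup contains a Sylow $r_4$-subgroup, so $r_4$ divides both $|H|$ and $|K|$. Let $r_6$ divide $|K|$. Up to triality, $B$ is $\N_1$ or $\N_2^-$. By at most two descents, the nonabelian composition factor of $K$ is $\Omega_7(q)$ or $\PSU_4(q)$, and Proposition~\ref{PropVector} excludes the former. Therefore $r_3r_4$ divides $|H|$, and $|H\cap L|_{p'}\le(q^3-1)(q^4-1)$. At most two descents from $A$ now show that $H$ has a section $\PSL_4(q)$ or $\POm_8^-(q^{1/2})$. Both violate this bound.
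\end{proof}

\subsection{Symplectic groups}

Let $L=\PSp_{2m}(q)$. Write $U$ for the unipotent radical of $\Pa_1$, and $Z$ for its subgroup of transvections, so that $|Z|=q$ and $|U/Z|=q^{2m-2}$. If $q$ is odd, no proper subgroup of $U$ maps onto $U/Z$. If $m\ge3$, then $[U,\Sp_{2m-2}(q)]=U$ for all $q$.

\begin{lemma}
We have $m\ge3$ and $L\ne\PSp_6(3)$.
\end{lemma}

\begin{proof}
Let $m=2$. By Proposition~\ref{PropOdd}, $q\ge8$ is even. Let $r_4$ divide $|K|$. Up to automorphisms, $K\oo$ is $\Omega_4^-(q)$ or $\Sz(q)$, and Proposition~\ref{PropVector} excludes the former. So $f$ is odd, $A\cap L=\GO_4^+(q)$, and $|H|_2=q^2$. Thus $H$ contains a $2$-subgroup of $\Omega_4^+(q)=\SL_2(q)\times\SL_2(q)$ of order $q^2/2>q$, and so contains an involution lying in neither direct factor. This has type $c_2$ in the notation of~\cite{AS}, as do the involutions of $\Sz(q)$, a contradiction.

Let $L=\PSp_6(3)$. Then $B=\Pa_1$, the group $H\oo$ is $\PSL_2(13)$ or $\PSL_2(27)$, and $5\cdot3^5$ divides $|K|$. If $K\cap U\le Z$, then $K$ covers $S=\PSp_4(3)$ and centralizes the central involution of a Levi subgroup $\Sp_4(3)$. So $K\le\N_2$, which is not listed. Hence $U\le K$. No nonsolvable subgroup of $S$ has $3$-part $27$, so $H\oo=\PSL_2(27)$. A subgroup $3^3$ of $H\cap B$ maps isomorphically onto the unipotent radical of $\Pa_2$ in $S$, and this radical meets every class of elements of order $3$ in $S$. As $3$ divides $|\ov K|$, some nontrivial element of $H$ is conjugate into $K$.
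\end{proof}

\begin{lemma}\label{LemSpReduce}
We may assume that one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $A$ has type $\Sp_{2m/b}(q^b).b$, and $B$ is $\Pa_1$ or $\N_2$;
\item $m=4$, $q$ is even, $B\cap L=\GO_8^+(q)$, and $K\cap\Omega_8^+(q)$ lies in an irreducible subgroup $\Sp_6(q)$.
\end{enumerate}
In case {\rm(i)}, $K$ does not cover $S=\PSp_{2m-2}(q)$.
\end{lemma}

\begin{proof}
For odd $q$, Table~\ref{TabMax} gives~(i). Let $q$ be even.

Suppose that $m=3$, so $q\ge8$, and let $r_6$ divide $|H|$. If $A\cap L=\G_2(q)$, then $H$ covers it by Theorem~\ref{ThmHLS}. If $A\cap L=\GO_6^-(q)$, then $r_4$ divides $|G:B|$, and $H$ covers $\Omega_6^-(q)$ by descent. Both contradict Proposition~\ref{PropVector}. So $A$ has type $\Sp_2(q^3).3$, and $r_4$ divides $|K|$.

Thus for all $m\ge3$ we may assume that $r_{2m-2}$ divides $|K|$. If $K$ fixes a point or a nondegenerate $2$-space, we obtain~(i). Otherwise $B\cap L=\GO_{2m}^\pm(q)$, and $K$ does not cover $\Omega^\pm_{2m}(q)$ by Proposition~\ref{PropVector}. By descent, either~(ii) holds, or $m$ is even and $K\cap B\oo\le\GU_m(q).2$. In the latter case $r_{2m}r_{m-1}$ divides $|H|$. Applying Lemma~\ref{LemPrimes} twice with $k=m$ gives $H\oo=\Omega_{2m}^-(q)$, against Proposition~\ref{PropVector}.

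Finally, suppose that $K$ covers $S$ in case~(i). An element of prime order other than $p$ with a nonzero fixed vector centralizes a nondegenerate $2$-space, so it is conjugate into $K$ by Sylow's theorem. Hence the preimage of $H\cap L$ in $\Sp_{2m}(q)$ is $p'$-semiregular, of order dividing $q^{2m-1}(q^{2m}-1)$. By Lemma~\ref{LemStructure} with $d=2mf$, the prime $p$ divides $|H\cap L|$, and $|H|_p\le q^m(mf)_p$. So $K$ contains no Sylow $p$-subgroup of $L$, and therefore $K\cap U\le Z$ if $B=\Pa_1$. For either $B$ we get $|K\cap L|_p\le q^{1+(m-1)^2}$, and so $|H|_p\ge q^{2m-2}$. This forces $(m,q)=(3,3)$ or $(4,2)$, both of which have been excluded.
\end{proof}

\begin{lemma}
We have $m\ne4$.
\end{lemma}

\begin{proof}
Let $m=4$, so that $q\ge3$. In case~(i) of Lemma~\ref{LemSpReduce}, $r_3r_6$ divides $|K|$, and descent puts $\ov K\cap S$ in one of
\begin{equation}\label{EqnSp8}
\G_2(q),\quad\PSp_2(q^3).3,\quad\PSL_2(13)\ \text{ (with $q=3$)}.
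\end{equation}
In both cases $r_8$ divides $|H|$. By descent and Proposition~\ref{PropVector}, $H\oo$ is $\PSL_2(q^4)$ or $\PSp_4(q^2)$. If it is the former, then $r_4$ divides $|K|$, so~(ii) holds and $|H|_2\ge q^7/2$. But $H\oo$ is irreducible, so its centralizer has odd order and $|H|_2\le4fq^4$, a contradiction.

Hence $H\oo=\PSp_4(q^2)$. Then $|K|$ is divisible by $r_3r_6$ but not by $r_4$, and $|K|_p\ge q^8/(2,q)$. In case~(ii), a further descent leads to~\eqref{EqnSp8} and gives $|K|_2\le2fq^6$, which is too small. So~(i) holds.

Suppose that $B=\Pa_1$ and $K\cap U\nleqslant Z$. Then $K\cap U$ maps onto $U/Z$, because $r_6$ divides $|K|$. An $\bbF_{q^2}$-transvection $t\in H$, with centre spanned by the point fixed by $B$ and with parameter of trace zero, lies in $U\setminus Z$. If $q$ is odd, then $t\in U\le K$. If $q$ is even, then $t$ has type $c_2$. Each nontrivial coset of $Z$ in $U$ has one element of type $a_2$, the others being of type $c_2$, and the elements of type $a_2$ do not form a subgroup together with $1$. So $K\cap U$ contains a conjugate of $t$. Both cases contradict exactness.

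Therefore $|K|_p\le q|\ov K|_p\le q^7f_p$. This forces $q=4$ and equality, so $\ov K\cap S=\G_2(4)$. Now $H$ and $K$ both contain elements of order $3$ with a $4$-dimensional fixed space, and these are conjugate.
\end{proof}

\begin{proposition}\label{PropSp}
We have $G=\Sp_6(8).3$, and $H$ and $K$ are as in row~$24$ of Table~$\ref{TabMain}$. Each is unique up to conjugacy.
\end{proposition}

\begin{proof}
We are in case~(i) of Lemma~\ref{LemSpReduce}. If $b=2$, then $m\ge6$, and $\Pi_4$ (with $k=m-1$) divides $|G:A|$. So $K$ covers $S$ by Lemma~\ref{LemPrimes}, which is not the case.

Thus $b$ is odd and $B=\Pa_1$. The group $A\cap B$ fixes the $\bbF_{q^b}$-span of the point fixed by $B$, so its image in $\ov B$ lies in $\Pa_{b-1}$. Hence $\Pa_{b-1}$ is listed in $S$, with a partner containing $\ov K\cap S$. By Table~\ref{TabMax}, $b=m$, $q$ is even and $\ov K\cap S\le\GO_{2m-2}^-(q)$. Consequently
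\[
\frac{q^{2m}-1}{q-1}\,(q^{m-1}-1)\quad\text{divides}\quad|H|,\quad\text{which divides}\quad|A|=q^m(q^{2m}-1)\,m\,|G:L|.
\]
So $(q^{m-1}-1)/(q-1)$ divides $m|G:L|$, a divisor of $mf$. Since $L\ne\Sp_6(2)$, we obtain $m=3$, $q=8$, $|G:L|=3$ and $H=A=\SL_2(512).9$.

Now $|K|=2^{18}\cdot4095\cdot21$. As $13$ divides $|K|$, we have $\ov K{}\oo=\Omega_4^-(8)$, and $K$ lies in $B_1=8^5{:}(7\times\GO_4^-(8)).3$. Since $|K\cap U|>|Z|$, the group $K$ contains $B_1\oo=8^4{:}\Omega_4^-(8)$. Then $K/B_1\oo$ is a Hall subgroup of order $21$ in the solvable group $B_1/B_1\oo$ of order $16\cdot21$. This determines $K$ up to conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmClassical}$]
If $L$ is not in~\eqref{EqnNine}, the factorization $G^*=H^*K^*$ of Lemma~\ref{LemStar} satisfies Hypothesis~\ref{HypMain}. By Propositions~\ref{PropLinear}--\ref{PropSp}, it is that of row~24. As $G^*=\Aut(L)$, we have $G=G^*$, $H=H^*$ and $K=K^*$.
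\end{proof}

\section{Exact factorizations of almost simple groups}\label{SecFinal}

\subsection{Example}

The new factorization extends the known regular action of $513{:}9$ on the singular points of the $\GO_6^-(8)$-space. That action appears, as an exact factorization with socle $\PSU_4(8)$, in \cite[Table~16.1]{LPS2010} and \cite[Theorem~3]{BL}.

\begin{example}\label{ExaNew}
Let $V=\bbF_{2^{18}}$ and $k=\bbF_{512}$, and let $\mathrm{Tr}\colon k\to\bbF_8$ be the trace. Then $\kappa(x)=\mathrm{Tr}(x^{513})$ is a quadratic form of minus type on the $6$-dimensional $\bbF_8$-space $V$. Its polar form is the trace of the $k$-bilinear alternating form $xy^{512}+x^{512}y$. So we have $\SL_2(512)<\Sp_6(8)$, and both groups are normalized by the map $\phi\colon x\mapsto x^2$ of order $18$. Put
\[
G=\Sp_6(8)\langle\phi\rangle,\quad H=\SL_2(512)\langle\phi\rangle,\quad M=\GO(\kappa)\langle\phi\rangle,\quad M_0=\Omega(\kappa)\langle\phi^2\rangle.
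\]
Then $G=\Sp_6(8).3$, $H=\SL_2(512).9$ and $|M:M_0|=2$. Let $K$ be the stabilizer in $M_0$ of a singular point, so that $K=2^{12}{:}(7\times\SL_2(64)).3$.

The stabilizer of $\kappa$ in $\SL_2(512)$ is dihedral of order $2\cdot513$. Its index is $512\cdot511/2=|G:M|$, so $G=HM$. Moreover, $H\cap M$ contains $T\langle\phi\rangle$, where $T$ is the subgroup of order $513$ of $V^\times$.

The map $x\mapsto x^{513}$ identifies the $T$-orbits on the $4617=513\cdot9$ singular points with the nine $\bbF_8$-points of $\ker\mathrm{Tr}$. The group $\langle\phi^2\rangle$ of order $9$ permutes these points. Its subgroup of order $3$ is $\mathrm{Gal}(k/\bbF_8)$, and this fixes none of them, because $3\nmid|\bbF_8^\times|$ and $\mathrm{Tr}(1)\ne0$. So $T\langle\phi^2\rangle\le M_0$ is transitive on the singular points. Also $\phi^9\notin M_0$, since $[V,\phi^9]=k$ has odd dimension over $\bbF_8$.

Hence $M=(H\cap M)K$, and so $G=HK$. Finally,
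\[
|G:K|=\tfrac12\cdot512\cdot511\cdot2\cdot4617=512\cdot511\cdot513\cdot9=|H|,
\]
and the factorization is exact.
\end{example}

\subsection{Proof of Theorem~\ref{ThmExact}}

Let $L$ be the socle of $G$. In an exact factorization with nonsolvable factors, both factors meet $L$ nontrivially, so both are core-free.

Suppose that $L$ is exceptional of Lie type. In case~(a) of Theorem~\ref{ThmHLS}, $L$ has only one class of involutions. In cases~(b) and~(c), $|H\cap L||K\cap L|$ does not divide $|L|$, as is seen from the $3$-parts and the $2$-parts respectively. So no example arises.

If $L$ is sporadic, the exact factorizations are given by \cite[Theorem~1.3]{Giudici}. Those with two nonsolvable factors form rows~22 and~23.

If $L=\A_n$, then $n\ne6$, since both factors would have order divisible by $5$. So $G$ is $\A_n$ or $\Sy_n$, whose exact factorizations are given by \cite[Theorems~A and~S]{WW}. When both factors are nonsolvable, one of them normalizes and contains $\A_{n-k}$ for some $k\le5$, and the other is $k$-homogeneous. Inserting in these theorems the sharply multiply transitive groups of Jordan and Zassenhaus, and retaining the nonsolvable cases, gives rows~1--11. This includes $L=\SL_4(2)\cong\A_8$.

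For the remaining classical groups, Theorem~\ref{ThmClassical} leaves row~24 and the last eight socles in~\eqref{EqnNine}. Row~24 occurs by Example~\ref{ExaNew}. For the eight socles, the \textsc{Magma} enumeration reported in \cite[Section~4]{LWX} finds that the exact factorizations with nonsolvable factors are precisely those of rows~12--21.\qed

\end{document}
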